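\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\def\ga{\gamma}
\def\Ga{\Gamma}
\def\de{\delta}
\def\ep{\varepsilon}
\def\la{\lambda}
\def\ph{\varphi}
\def\si{\sigma}
\def\AA{\mathcal{A}}
\def\FF{\mathcal{F}}
\def\MM{\mathcal{M}}
\def\WW{\mathcal{W}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{{\hfill $\Box$}\medskip}

\begin{document}

\title{Global Stability of TCP Congestion Avoidance\\ in Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A TCP flow raises its sending rate linearly and halves it at each packet loss. When many flows share a network, the loss probabilities are set by the flows themselves. Deterministic models predict that the rates then settle at the maximizer of a network utility. In the stochastic model, the limit of many flows is a nonlinear Markov process, identified by Graham and Robert.

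We prove that this process converges exponentially fast to a unique equilibrium, whose mean rates maximize the utility. The result holds for every topology, all round trip times, and all decrease factors in $[1/2,1)$. The link loss functions are nondecreasing and may be arbitrarily steep. For the packet model with $N$ flows, loss probabilities of order $p$ and positive background loss, the empirical distribution of the rates is within $O(N^{-1/2}+p^{1/2})$ of the equilibrium at all times after an exponentially decaying transient. The limits $N\to\infty$, $p\to0$ and $t\to\infty$ may therefore be taken in any order, and the stationary distributions converge.

The proofs rest on a new curvature inequality for the TCP process. It implies that the mean rate of a flow responds passively to an arbitrary time dependent loss rate.
\end{abstract}

\section{Introduction}

A sender running TCP keeps a congestion window $W$, which limits the number of its packets in transit. In Congestion Avoidance, an acknowledged packet raises the window by $c/W$ and a lost packet multiplies it by $r$. Standard TCP has $c=1$ and $r=1/2$. Suppose that packets are lost independently with a fixed probability $p$. Then the window, suitably rescaled, converges as $p\to0$ to a piecewise deterministic Markov process, and the stationary distributions converge as well. See \cite{OKM} and \cite{DGR}, and see Ott and Swanson \cite{OS} for a whole family of protocols.

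In a network, the loss probability is not fixed. It rises with the load, and the purpose of the algorithm is that this feedback should bring the network to a steady and predictable allocation. We will prove that it does.

Consider $J$ links and $K$ classes of flows. Let $A_{jk}=1$ if the route of class $k$ uses link $j$, and $A_{jk}=0$ otherwise. There are $N$ flows, of which $N_k=n_kN$ are in class $k$, where $n_k>0$. If the mean sending rates of the classes are $m=(m_1,\dots,m_K)$, then the load of link $j$ and the loss rate of class $k$ are
\begin{equation}\label{la}
u_j(m)=\sum_kA_{jk}n_km_k,\qquad
\la_k(m)=\de_k+\sum_jA_{jk}\ph_j(u_j(m)).
\end{equation}
Here $\ph_j$ is the loss function of link $j$, and $\de_k$ accounts for losses that are not caused by congestion.

A flow of class $k$ has round trip time $R_k$, parameters $c_k$ and $r_k$, and a minimum window $\ell>0$. It learns the fate of its packets one by one, at rate $W/R_k$, and each is lost with probability $pb_k$. Its rescaled sending rate is $X(t)=p^{1/2}W(p^{-1/2}t)/R_k$. With $a_k=c_k/R_k^2$ and $\ell_k=\ell/R_k$, the process $X$ lives on $[\ell_kp^{1/2},\infty)$ and jumps from $x$ to
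\begin{equation}\label{packet}
\begin{aligned}
x^+&=x+pa_k/x&&\text{at rate }x(p^{-1}-b_k(t)),\\
x^-&=(r_kx)\vee\ell_kp^{1/2}&&\text{at rate }xb_k(t).
\end{aligned}
\end{equation}
Let $\mu_k^N(t)$ be the empirical distribution of the rates in class $k$, and let $M_k(t)$ be its mean. The flows interact through $b_k(t)=\la_k(M(t))$. More generally, we allow the loads to act with delays $\tau_{jkl}\in[0,\tau]$, so that
\begin{equation}\label{delay}
b_k(t)=\de_k+\sum_jA_{jk}\,\ph_j\Big(\sum_lA_{jl}n_lM_l(t-\tau_{jkl})\Big),
\end{equation}
with $M(t)=M(0)$ for $t<0$. A delay of a few round trip times corresponds to $\tau=O(p^{1/2})$. We call \eqref{packet}--\eqref{delay} the \emph{packet model}. Throughout, we assume that
\begin{align}
&a_k>0,\quad 1/2\le r_k<1,\quad \de_k\ge0,\label{A1}\\
&\ph_j:[0,\infty)\to[0,\infty)\text{ is nondecreasing, bounded and Lipschitz, and}\label{A2}\\
&\text{if }\de_k=0,\text{ then }\ph_j\not\equiv0\text{ for some link $j$ on the route of class $k$.}\label{A3}
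\end{align}
We fix $\bar b\ge1$ with $\la_k\le\bar b$ for all $k$, and we take $p\le1/\bar b$.

Letting $p\to0$, $\tau\to0$ and $N\to\infty$ leads to the \emph{mean-field model}. A solution of this model is a family of laws $\mu_k(t)$ on $[0,\infty)$, with finite means $m_k(t)$, such that $\mu_k(t)$ is the law at time $t$ of a Markov process with generator
\begin{equation}\label{mf}
f\mapsto a_kf'(x)+b_k(t)\,x\,(f(r_kx)-f(x)),\qquad b_k(t)=\la_k(m(t)).
\end{equation}
This is the model of Graham and Robert \cite{GR}, with the additive loss rates of \cite[equation (4)]{GRV}. By Theorem 4.2 in \cite{GR}, there is a unique solution for initial laws with Gaussian tails. Mean-field limits for a single buffer appeared earlier in \cite{BMR} and \cite{MR}.

The limit theorems of \cite{GR} concern bounded time intervals. As for large times, it is shown there that the equilibria correspond to the solutions of a finite dimensional fixed point equation. Graham, Robert and Verloop \cite{GRV} ask whether the network has a unique stable equilibrium, and they prove uniqueness of the fixed point for trees, lines and certain rings. Uniqueness alone does not exclude oscillations, and so it does not identify the stationary behavior of the finite system (see \cite{BL}).

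For deterministic models the picture is classical. Kelly, Maulloo and Tan \cite{KMT} describe each rate by an ordinary differential equation and use a network utility as a Lyapunov function. Wen and Arcak \cite{WA} interpret such arguments in terms of passivity. These arguments do not apply to \eqref{mf}, because the means satisfy no closed equation:
\begin{equation}\label{mean}
m_k'(t)=a_k-(1-r_k)\,b_k(t)\int x^2\,\mu_k(t,dx).
\end{equation}
Nor is the process stochastically monotone. For constant $b_k$, rates of convergence are obtained in \cite{CMP}, \cite{BCGMZ} and \cite{M1}. Monmarch\'e \cite{M2} treats weakly interacting jump processes, including a mean-field TCP process. Results for strong feedback are known in related settings: \cite{PSR} studies an inhibitory renewal equation by an $L^1$ contraction, and \cite{W} studies additive increase and multiplicative decrease on a single resource, with decrease probabilities depending on long run averages. We know of no earlier proof of convergence for \eqref{mf} with feedback of arbitrary strength, even on one link.

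We will show that every solution of \eqref{mf} converges exponentially fast to one equilibrium, with no condition on the topology or on the slopes of the $\ph_j$. We will also show that the packet model stays close to this equilibrium for all large times, and that its stationary distributions converge. The main new ingredient is an inequality of Bakry--\'Emery type \cite{BE} for the nonlocal square gradient
\[
\Ga f(x)=f'(x)^2+x\int_x^{x/r}f''(z)^2\,dz.
\]
(Weighted local gradients were used for the TCP process in \cite{M1}.) The inequality holds for the drift and for the jumps separately, so it survives any time dependence of the loss rate. Since $\Ga$ agrees with the ordinary gradient when it is polarized against the function $x\mapsto x$, the inequality also gives passivity.

Our proof uses $r_k\ge1/2$, and we do not settle smaller decrease factors. We also do not treat the other protocols of \cite{OS}, round trip times that vary with the load, or the effect of delays that remain of order one after rescaling.

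\section{Main Results}

We begin by describing the equilibrium. For constants $a,b>0$ and $0<r<1$, the process with generator $af'(x)+bx(f(rx)-f(x))$ has a stationary distribution $\eta^{a,b,r}$. This law has an explicit density with a Gaussian tail, and its mean is
\[
\psi(r)\sqrt{a/b},\qquad\text{where }\psi(r)=\sqrt{2/\pi}\,\prod_{n\ge1}\frac{1-r^{2n}}{1-r^{2n-1}}.
\]
See \cite{DGR}, or Proposition 2.1 in \cite{GR}. Define the network utility
\begin{equation}\label{U}
U(m)=-\sum_kn_k\Big(\frac{a_k\psi(r_k)^2}{m_k}+\de_km_k\Big)-\sum_j\int_0^{u_j(m)}\ph_j(u)\,du.
\end{equation}
The following lemma is the concavity argument of \cite{KMT}.

\begin{lemma}\label{L:eq}
The function $U$ has a unique maximizer $m^*$ in $(0,\infty)^K$. Let $b_k^*=\la_k(m^*)$. Then $b_k^*>0$, the law $\eta_k=\eta^{a_k,b_k^*,r_k}$ has mean $m_k^*$, and $(\eta_k)$ is a constant solution of \eqref{mf}.
\end{lemma}

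\pf The function $U$ is strictly concave. By \eqref{A3}, it tends to $-\infty$ when any $m_k$ tends to $0$ or $\infty$. Hence it has a unique maximizer. Since $\partial_kU(m)=n_k(a_k\psi(r_k)^2m_k^{-2}-\la_k(m))$, we have $b_k^*>0$ and $m_k^*=\psi(r_k)(a_k/b_k^*)^{1/2}$. \qed

Let $\FF$ be the set of smooth functions $F$ on $[0,\infty)$ with $|F'(x)|\le1$ and $(1+x)|F''(x)|\le1$. For laws $\mu$ and $\nu$ with finite means, define
\[
d(\mu,\nu)=\sup_{F\in\FF}|\mu(F)-\nu(F)|.
\]
This distance is at least the difference of the means and at most the Wasserstein distance $\WW$ of order one. Conversely, $\WW(\mu,\eta_k)$ is bounded in terms of $d(\mu,\eta_k)$; see Lemma \ref{L:W}.

\begin{thm}\label{T:mf}
There exist $C<\infty$ and $\ga>0$, depending only on the network, such that every solution of the mean-field model satisfies
\[
\sum_kd(\mu_k(t),\eta_k)\le Ce^{-\ga t}\sum_k\WW(\mu_k(0),\eta_k)
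\]
for all $t\ge0$. In particular, $(\eta_k)$ is the only equilibrium, $m(t)\to m^*$ exponentially fast, and $\WW(\mu_k(t),\eta_k)\to0$ exponentially fast.
\end{thm}

\begin{thm}\label{T:packet}
Suppose $\de_k>0$ for all $k$. There exist $C<\infty$ and $\ga>0$, depending only on the network, such that the packet model satisfies
\[
\sum_kE\big[d(\mu_k^N(t),\eta_k)^2\big]\le C\big(e^{-2\ga t}+N^{-1}+p+\tau^2\big)
\]
for all $N$, all $p\le1/\bar b$, all $\tau\le1$, all initial states, and all $t\ge1$.
\end{thm}

The term $N^{-1}$ is the order one would have for independent samples from $\eta_k$.

\begin{thm}\label{T:stat}
Suppose $\de_k>0$ for all $k$, and $\tau=0$. Then the packet model has a unique stationary distribution. Under this distribution,
\[
\sum_kE\big[d(\mu_k^N,\eta_k)^2\big]\le C(N^{-1}+p).
\]
As $N\to\infty$ and $p\to0$, in any manner, the stationary rates of a fixed finite set of flows converge in distribution to independent random variables, with law $\eta_k$ for a flow of class $k$.
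\end{thm}

Behind these theorems is the following property of a single flow.

\begin{thm}\label{T:passive}
Let $1/2\le r<1$ and $a,b^*>0$, and let $b$ be a bounded, nonnegative, piecewise continuous function. Let $m(t)$ be the mean of the process with generator $af'(x)+b(t)x(f(rx)-f(x))$ and initial law $\eta^{a,b^*,r}$. Then, for all $T\ge0$,
\[
\int_0^T(b(t)-b^*)(m(t)-m(0))\,dt\le0.
\]
\end{thm}

Some structure such as \eqref{la}, in which a link treats all classes alike, is necessary. It is conjectured in \cite{GRV} that the equilibrium is unique whenever the loss rate of each class increases with the loads on its route. In that generality the conjecture is false. Let three classes have the routes $\{1,2,3\}$, $\{1,2\}$ and $\{1,3\}$, and choose $a_k$ so that $n_k^2a_k\psi(r_k)^2=1$. Replace $\la_k$ by $g_k(u_k)$, where the $g_k$ are smooth, positive and increasing, with
\[
g_1(6)=1/16,\quad g_1(7)=1,\quad g_2(4)=g_3(4)=1/9,\quad g_2(5)=g_3(5)=1.
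\]
In terms of $z_k=n_km_k$, the equilibrium equations are $g_k(u_k)=z_k^{-2}$. They are solved by $z=(4,1,1)$, for which $u=(6,5,5)$, and by $z=(1,3,3)$, for which $u=(7,4,4)$. To make each loss rate strictly increasing in every load on the route, add a small multiple of the sum of these loads and lower the prescribed values of $g_k$ accordingly.

\section{General Definitions}

In this section and the next, we consider a single flow. Fix $r\in[1/2,1)$, and write
\[
q=1-r,\qquad\iota(x)=x,\qquad Df(x)=x(f(rx)-f(x)).
\]
Let $a(t)$ and $b(t)$ be bounded, nonnegative, piecewise continuous functions. Let $X$ be the Markov process on $[0,\infty)$ with generator
\[
L_tf=a(t)f'+b(t)Df,
\]
and let $P_{s,t}F(x)=E[F(X(t))\mid X(s)=x]$. Since $X(t)\le X(s)+(t-s)\sup a$, a process started from a point stays in a compact set on bounded time intervals. No question of integrability will arise for such a process.

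Given $X(s)=x$ and the jump times $t_1<\dots<t_n$, the path is a deterministic function $x(\cdot)$, which is affine in $(x,a)$. We have
\begin{equation}\label{series}
P_{s,t}F(x)=\sum_{n\ge0}\int_{s<t_1<\dots<t_n<t}F(x(t))\,e^{-\int_s^tb(u)x(u)\,du}\prod_{i=1}^nb(t_i)x(t_i-)\,dt_i.
\end{equation}
If $F$ is smooth, then any fixed $x$-derivative of the $n$-th term is $O(C^n/n!)$, locally uniformly. Hence $P_{s,t}F$ is smooth in $x$, and its derivatives are jointly continuous in $(s,t,x)$ and in $a$, for the uniform norm. The backward equation $\partial_sP_{s,t}F=-L_sP_{s,t}F$ holds at the continuity points of $a$ and $b$, and it may be differentiated in $x$. This justifies our uses of Dynkin's formula below.

For smooth $f$ and $g$, define
\begin{equation}\label{Ga}
\Ga(f,g)(x)=f'(x)g'(x)+x\int_x^{x/r}f''(z)g''(z)\,dz,
\end{equation}
and $\Ga f=\Ga(f,f)$. Observe that
\begin{equation}\label{Gaprop}
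\Ga(f,\iota)=f',\qquad (f')^2\le\Ga f,\qquad \Ga F\le2\text{ for }F\in\FF.
\end{equation}

From now on, $C$ and $c$ stand for positive, finite constants whose values may vary from one occurrence to the next. They never depend on time, on $N$, $p$ or $\tau$, or on the initial condition.

\begin{lemma}\label{L:W}
If $\mu$ has a finite mean and $\ep=d(\mu,\eta_k)$, then $\WW(\mu,\eta_k)\le C(\ep^{1/3}+\ep)$.
\end{lemma}

\pf Let $F$ be $1$-Lipschitz and let $B\ge1$. Choose a smooth $G$ with $(x-B)_+\le G(x)\le(x-B/2)_+$ and $G/C\in\FF$. Then $\mu(G)+\eta_k(G)\le2\eta_k(G)+C\ep\le C/B+C\ep$. This bounds the error made in replacing $F(x)$ by $F(x\wedge B)$. Mollifying $F(x\wedge B)$ at scale $1/B$ changes it by at most $1/B$ and produces a function in $CB^2\FF$. Hence $|\mu(F)-\eta_k(F)|\le C(1/B+B^2\ep)$. Now take $B=1\vee\ep^{-1/3}$, or let $B\to\infty$ if $\ep=0$. \qed

\section{Curvature of $L_t$}

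In this section, we prove the key inequality and derive two consequences.

\begin{lemma}\label{L:curv}
For every smooth $f$ and every $x\ge0$,
\begin{align}
(\Ga f)'(x)-2\Ga(f,f')(x)&\ge0,\label{curvT}\\
D\Ga f(x)-2\Ga(f,Df)(x)&\ge\frac q3\,x\,\Ga f(x).\label{curvD}
\end{align}
Consequently, $L_t\Ga f-2\Ga(f,L_tf)\ge\frac q3\,b(t)\,x\,\Ga f$.
\end{lemma}

\pf The left side of \eqref{curvT} equals
\[
\int_x^{x/r}f''(z)^2\,dz+\frac{qx}r\,f''(x/r)^2,
\]
which is nonnegative.

For \eqref{curvD}, we may assume by continuity that $x>0$. If $\tilde f(u)=f(xu)/x$, then $\Ga\tilde f(u)=\Ga f(xu)$ and $Df(xu)/x=xD\tilde f(u)$. We may therefore assume that $x=1$.

Let $I=[1,1/r]$, whose length is $q/r\le1$, and let $\|\cdot\|$ be the norm of $L^2(I)$. Put $h=f'$ and
\[
w=h(1),\qquad Y=h(1)-h(r),\qquad Z=h(1/r)-h(1).
\]
For $u\in I$, put $g_0(u)=rh'(ru)$ and $g_1(u)=h'(u)$, so that $\int_Ig_0=Y$ and $\int_Ig_1=Z$. Then
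\begin{align*}
\Ga f(1)&=w^2+\|g_1\|^2,\\
\Ga f(r)&=h(r)^2+\|g_0\|^2,\\
-(Df)'(1)&=w-rh(r)+\int_r^1h(z)\,dz,\\
-(Df)''(u)&=ug_1(u)-rug_0(u)+2h(u)-2rh(ru).
\end{align*}
The left side of \eqref{curvD} is therefore $S_1+S_2+S_3$, where
\begin{align*}
S_1&=h(r)^2+w^2-2rwh(r)+2w\int_r^1h(z)\,dz,\\
S_2&=\int_I\big(g_0^2+(2u-1)g_1^2-2rug_0g_1\big)\,du,\\
S_3&=4\int_Ig_1(u)\big(h(u)-rh(ru)\big)\,du.
\end{align*}

To estimate $S_1$, let $\si(u)=r(u-1)/q-1/2$, so that $\|\si\|^2=q/(12r)\le1/12$. Since $h(ru)=w-\int_u^{1/r}g_0$,
\[
\int_r^1h(z)\,dz=qw-r\int_I(u-1)g_0\,du=qw-\frac q2Y-q\int_I\si g_0\,du.
\]
Also, $h(r)^2+w^2-2rwh(r)=Y^2+2qw(w-Y)$. Using $2|w|\,\|g_0\|/\sqrt{12}\le w^2/4+\|g_0\|^2/3$, we get
\begin{equation}\label{S1}
\begin{split}
S_1&=Y^2+4qw^2-3qwY-2qw\int_I\si g_0\,du\\
&\ge Y^2+\frac{15}4qw^2-3qwY-\frac q3\|g_0\|^2.
\end{split}
\end{equation}

The integrand of $S_2$ equals
\[
q(g_0^2+g_1^2)+r(g_0-ug_1)^2+(u-1)(2-r-ru)g_1^2.
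\]
Since $ru\le1$ on $I$, it follows that
\begin{equation}\label{S2}
S_2\ge q(\|g_0\|^2+\|g_1\|^2).
\end{equation}

To estimate $S_3$, let $v(u)=h(ru)-w+Y/2$. Then $v'=g_0$, and $v$ takes opposite values at the two ends of $I$. The antiperiodic extension of $v$ has period $2q/r$ and mean zero, so Wirtinger's inequality gives $\|v\|\le q\|g_0\|/(\pi r)$. Since $4\int_Ig_1h\,du=4wZ+2Z^2$ and $2/\pi\le2/3$,
\begin{equation}\label{S3}
\begin{split}
S_3&=4qwZ+2Z^2+2rYZ-4r\int_Ig_1v\,du\\
&\ge4qwZ+2Z^2+2rYZ-\frac{2q}3(\|g_0\|^2+\|g_1\|^2).
\end{split}
\end{equation}

Adding \eqref{S1}, \eqref{S2} and \eqref{S3} gives
\[
S_1+S_2+S_3\ge\frac q3(w^2+\|g_1\|^2)+Q_r(w,Y,Z),
\]
where
\[
Q_r=(1-r)\Big(\frac{41}{12}w^2-3wY+4wZ\Big)+Y^2+2Z^2+2rYZ.
\]
The quadratic form $Q_r$ is affine in $r$. At the endpoints, $Q_1=(Y+Z)^2+Z^2$ and
\[
Q_{1/2}=\Big(Y+\frac Z2-\frac{3w}4\Big)^2+\frac74\Big(Z+\frac{11w}{14}\Big)^2+\frac{11}{168}w^2.
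\]
Hence $Q_r\ge0$ for $1/2\le r\le1$, which proves \eqref{curvD}. \qed

The first consequence is that the response of the mean to a change in the drift is given by a positive semidefinite kernel.

\begin{lemma}\label{L:pos}
For every $x\ge0$ and every bounded, piecewise continuous $y:[0,T]\to\mathbb R$,
\[
\int_0^T\!\!\int_s^Ty(s)\,y(t)\,P_{0,s}\big[(P_{s,t}\iota)'\big](x)\,dt\,ds\ge0.
\]
\end{lemma}

\pf Let $f_s=\int_s^Ty(t)P_{s,t}\iota\,dt$, so that $f_T=0$ and $\partial_sf_s=-L_sf_s-y(s)\iota$. By Lemma \ref{L:curv} and \eqref{Gaprop},
\[
(\partial_s+L_s)\Ga f_s=L_s\Ga f_s-2\Ga(f_s,L_sf_s)-2y(s)\Ga(f_s,\iota)\ge-2y(s)f_s'.
\]
Dynkin's formula now gives
\[
2\int_0^Ty(s)P_{0,s}[f_s'](x)\,ds\ge\Ga f_0(x)\ge0,
\]
which is the assertion. \qed

The second consequence is a gradient estimate that needs no regularity of $a$ and $b$ beyond our standing assumptions.

\begin{lemma}\label{L:grad}
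If $F\in\FF$, then $|(P_{s,t}F)'|\le\sqrt2$. Suppose also that $b\le\bar b$ and that, for some $\kappa_0>0$ and $\kappa_1\ge0$,
\[
\int_s^t(a\wedge b)\,du\ge\kappa_0(t-s)-\kappa_1\quad\text{for all }s\le t.
\]
Then there exist $C$ and $\ga_0>0$, depending only on $r$, $\bar b$, $\kappa_0$ and $\kappa_1$, such that
\begin{equation}\label{grad}
\sup_{x\ge0}\big(|(P_{s,t}F)'(x)|+|(P_{s,t}F)''(x)|\big)\le Ce^{-\ga_0(t-s)}
\end{equation}
for all $F\in\FF$ and all $s\le t$.
\end{lemma}

\pf Let $f_u=P_{u,t}F$, and start $X$ from $x$ at time $s$. By Lemma \ref{L:curv}, $(\partial_u+L_u)\Ga f_u\ge\frac q3b(u)x\Ga f_u$. Hence, by Dynkin's formula and \eqref{Gaprop},
\begin{equation}\label{FK}
f_s'(x)^2\le\Ga f_s(x)\le2E\exp\Big(-\frac q3\int_s^tb(u)X(u)\,du\Big).
\end{equation}
This proves the first claim.

Let $\ep=q/6$ and $\chi(x)=1+\ep e^{-x}$. Then $1\le\chi\le2$ and $\chi(rx)-\chi(x)\le\ep$. It follows that both
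\[
L_u\chi(x)-\tfrac q3\,b\,x\,\chi(x)\qquad\text{and}\qquad a\chi'(x)+bx\big(r^2\chi(rx)-\chi(x)\big)
\]
are at most $-\ep(ae^{-x}+bx)$. Since $e^{-x}+x\ge1$, they are at most $-\frac\ep2(a\wedge b)\chi(x)$. Let $n(s,u)$ be the number of jumps of $X$ in $(s,u]$. By Dynkin's formula and Gronwall's lemma, with $\ga_0=\ep\kappa_0/4$,
\begin{equation}\label{decay}
E\exp\Big(-\frac q3\int_s^ub(v)X(v)\,dv\Big)+E\,r^{2n(s,u)}\le Ce^{-2\ga_0(u-s)}.
\end{equation}
Together with \eqref{FK}, this gives the bound on $f_s'$.

Differentiating the backward equation twice shows that $g_u=f_u''$ satisfies
\[
\partial_ug_u(x)+ag_u'(x)+bx\big(r^2g_u(rx)-g_u(x)\big)=-2b\big(rf_u'(rx)-f_u'(x)\big).
\]
Therefore,
\[
g_s(x)=E\big[r^{2n(s,t)}F''(X(t))\big]+2\int_s^tb(u)E\Big[r^{2n(s,u)}\big(rf_u'(rX(u))-f_u'(X(u))\big)\Big]\,du.
\]
By \eqref{decay} and the bound on $f_u'$,
\[
|g_s(x)|\le Ce^{-2\ga_0(t-s)}+C\int_s^te^{-2\ga_0(u-s)}e^{-\ga_0(t-u)}\,du\le Ce^{-\ga_0(t-s)}.
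\]
This completes the proof. \qed

\section{Convergence of the Mean-Field Model}

In this section, we prove Theorems \ref{T:passive} and \ref{T:mf}. We first compare a flow having constant drift $a>0$ and loss rate $b(t)$ with a flow in equilibrium at the loss rate $b^*>0$.

Let $\eta=\eta^{a,b^*,r}$ and $\rho=a/b^*$. For $\theta\in[0,1]$, let $P^\theta_{s,t}$ be the evolution with loss rate $b(t)$ and drift
\[
a^\theta(t)=\theta a+(1-\theta)\rho b(t).
\]
Then $P^1=P$ is the evolution that interests us. On the other hand, $P^0$ has generator $(b(t)/b^*)(af'+b^*Df)$. It is a deterministic time change of the equilibrium dynamics, and so $\eta P^0_{0,t}=\eta$. For $F\in\FF$, define
\begin{equation}\label{H}
H_F(s,t)=\int_0^1\eta P^\theta_{0,s}\big[(P^\theta_{s,t}F)'\big]\,d\theta.
\end{equation}
The integrand is bounded, by Lemma \ref{L:grad}.

\begin{lemma}\label{L:resp}
For all $F\in\FF$,
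\begin{equation}\label{resp}
\eta P_{0,t}F-\eta(F)=-\rho\int_0^tH_F(s,t)\,(b(s)-b^*)\,ds.
\end{equation}
Moreover, for all bounded, piecewise continuous $y$,
\begin{equation}\label{Hpos}
\int_0^T\!\!\int_0^tH_\iota(s,t)\,y(s)\,y(t)\,ds\,dt\ge0.
\end{equation}
\end{lemma}

\pf Apply Dynkin's formula for $P^{\theta'}$ to the function $P^\theta_{s,t}F$. This gives
\[
P^{\theta'}_{0,t}F(x)-P^\theta_{0,t}F(x)=(\theta'-\theta)\int_0^t(a-\rho b(s))\,P^{\theta'}_{0,s}\big[(P^\theta_{s,t}F)'\big](x)\,ds.
\]
By \eqref{series}, the last integral is continuous in $(\theta,\theta')$. Hence $P^\theta_{0,t}F(x)$ is continuously differentiable in $\theta$. Integrate its derivative over $\theta\in[0,1]$, and then integrate against $\eta(dx)$. Since $a-\rho b=-\rho(b-b^*)$, we obtain \eqref{resp}. To obtain \eqref{Hpos}, apply Lemma \ref{L:pos} to $P^\theta$ and integrate over $x$ and $\theta$. \qed

\noindent{\bf Proof of Theorem \ref{T:passive}.} Take $F=\iota$ in \eqref{resp} and $y=b-b^*$ in \eqref{Hpos}. \qed

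We now return to the network. Fix $\kappa_0>0$ and $\kappa_1\ge0$. Call a piecewise continuous function $b=(b_1,\dots,b_K)$ \emph{admissible} if, for all $k$ and all $s\le t$,
\begin{equation}\label{adm}
0\le b_k\le\bar b\qquad\text{and}\qquad\int_s^tb_k(u)\,du\ge\kappa_0(t-s)-\kappa_1.
\end{equation}
Let $P^k_{s,t}$ be the evolution with parameters $a_k$, $b_k(t)$ and $r_k$. Let $\rho_k$, $a_k^\theta$ and $H^k_F$ be defined as above, with $b^*=b_k^*$. Observe that $a_k^\theta\wedge b_k\ge\min(a_k/\bar b,\rho_k,1)\,b_k$. By Lemma \ref{L:grad}, there exist $C$ and $\ga_0>0$ such that, for all admissible $b$, all $k$ and all $F\in\FF$, the estimate \eqref{grad} holds for $P^k$, and
\begin{equation}\label{Hbound}
|H_F^k(s,t)|\le Ce^{-\ga_0(t-s)}.
\end{equation}

The next lemma says that any approximate solution of the feedback equation is close to equilibrium. Combining a positive kernel with a monotone feedback and an exponential weight is a standard device in control theory; see \cite{DV}.

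\begin{lemma}\label{L:loop}
Let $b$ be admissible. Let $\nu_k(t)=\eta_kP^k_{0,t}$, let $\bar m_k(t)$ be its mean, and put
\[
\Delta(t)=b(t)-\la(\bar m(t)).
\]
There exist $C$ and $\ga\in(0,\ga_0/2]$, depending only on the network and on $\kappa_0$ and $\kappa_1$, such that for all $T\ge0$,
\[
\sum_kd(\nu_k(T),\eta_k)^2\le C\int_0^Te^{-2\ga(T-t)}|\Delta(t)|^2\,dt.
\]
\end{lemma}

\pf Write $u_j^*=u_j(m^*)$. Since each $\ph_j$ is nondecreasing and Lipschitz, \eqref{la} implies that for every $m$,
\begin{equation}\label{coco}
\begin{split}
\sum_kn_k(\la_k(m)-b_k^*)(m_k-m_k^*)&=\sum_j\big(\ph_j(u_j(m))-\ph_j(u_j^*)\big)(u_j(m)-u_j^*)\\
&\ge c\sum_j\big(\ph_j(u_j(m))-\ph_j(u_j^*)\big)^2\ge c|\la(m)-b^*|^2.
\end{split}
\end{equation}

Let $0<\ga\le\ga_0/2$. Until $\ga$ is chosen, no constant will depend on it. Let $\|\cdot\|$ be the norm of $L^2[0,T]$, and define
\[
y(t)=e^{\ga t}(b(t)-b^*),\qquad z(t)=e^{\ga t}(\bar m(t)-m^*),\qquad w(t)=e^{\ga t}\Delta(t).
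\]
By \eqref{resp},
\[
z_k(t)=-\rho_k\int_0^te^{\ga(t-s)}H^k_\iota(s,t)\,y_k(s)\,ds.
\]
By \eqref{Hbound} and Young's inequality, $\|z\|\le C\|y\|$. Using \eqref{Hpos} as well,
\begin{align*}
\int_0^Ty_kz_k\,dt&\le C\int_0^T\!\!\int_0^t(e^{\ga(t-s)}-1)e^{-\ga_0(t-s)}|y_k(s)y_k(t)|\,ds\,dt\\
&\le\frac{C\ga}{\ga_0(\ga_0-\ga)}\|y_k\|^2\le C\ga\|y_k\|^2.
\end{align*}
Now take $m=\bar m(t)$ in \eqref{coco}, multiply by $e^{2\ga t}$, and integrate. Since $e^{\ga t}(\la(\bar m(t))-b^*)=y(t)-w(t)$,
\[
c\|y-w\|^2\le\sum_kn_k\int_0^T(y_k-w_k)z_k\,dt\le C\ga\|y\|^2+C\|w\|\,\|y\|.
\]
Hence $\|y\|^2\le C\ga\|y\|^2+C\|w\|\,\|y\|+2\|w\|^2$. Choose $\ga$ so that $C\ga\le1/2$ in this inequality. Since $\|y\|$ is finite, it follows that $\|y\|\le C\|w\|$.

Finally, by \eqref{resp}, \eqref{Hbound} and the Cauchy--Schwarz inequality,
\[
d(\nu_k(T),\eta_k)\le C\int_0^Te^{-\ga_0(T-s)}|b(s)-b^*|\,ds\le Ce^{-\ga T}\|y\|\le Ce^{-\ga T}\|w\|,
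\]
which is the assertion. \qed

\noindent{\bf Proof of Theorem \ref{T:mf}.} Consider a solution of \eqref{mf}. By dominated convergence, $m(t)$ is continuous, and hence so is $b(t)=\la(m(t))$. We first show that $b$ is admissible, with constants that do not depend on the solution.

Fix $k$. By \eqref{A3}, there exist $B,\la_0>0$ such that $\la_k(m)\ge\la_0$ whenever $m_k\ge B$. Let $T_0=2B/a_k+1$. We claim that for every $s$,
\begin{equation}\label{window}
\int_s^{s+T_0}b_k(u)\,du\ge\la_0\wedge\frac{r_k}{4B}.
\end{equation}
Suppose the integral is less than $r_k/(4B)$. A class $k$ flow jumps from below the level $2B/r_k$ at rate at most $2Bb_k/r_k$. So, with probability at least $1/2$, it makes no such jump during $[s,s+T_0]$. On this event every jump lands at or above $2B$, and therefore $X(s+t)\ge(a_kt)\wedge2B$ for $t\le T_0$. Thus $m_k\ge B$, and so $b_k\ge\la_0$, throughout $[s+T_0-1,s+T_0]$. This proves \eqref{window}, which implies \eqref{adm}.

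Let $\nu_k$, $\bar m$ and $\Delta$ be as in Lemma \ref{L:loop}, and let $\WW_0=\sum_k\WW(\mu_k(0),\eta_k)$. Since $\mu_k(t)=\mu_k(0)P^k_{0,t}$, the estimate \eqref{grad} gives
\[
|m_k(t)-\bar m_k(t)|\le d(\mu_k(t),\nu_k(t))\le Ce^{-\ga_0t}\WW_0.
\]
Since $\la$ is Lipschitz, $|\Delta(t)|=|\la(m(t))-\la(\bar m(t))|\le Ce^{-\ga_0t}\WW_0$. By Lemma \ref{L:loop}, $d(\nu_k(t),\eta_k)\le Ce^{-\ga t}\WW_0$. The triangle inequality gives the stated bound, and the convergence in $\WW$ follows from Lemma \ref{L:W}. \qed

\section{Fluctuations of the Packet Model}

In this section, we prove Theorem \ref{T:packet}. We assume that all $\de_k$ are positive, and we let $b(t)$ be the random function \eqref{delay}. The idea is to apply Lemma \ref{L:loop} to each realization of $b$.

Fix a class $k$, and write $\mu_t=\mu_k^N(t)$. Let $L_t$ be the generator with parameters $a_k$, $b_k(t)$ and $r_k$, and let
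\[
\AA_tf(x)=x(p^{-1}-b_k(t))(f(x^+)-f(x))+xb_k(t)(f(x^-)-f(x))
\]
be the operator given by \eqref{packet}. On the state space $x\ge\ell_kp^{1/2}$, we have $x^+-x\le Cp^{1/2}$. Also, $x^-=r_kx$ unless $x\le2\ell_kp^{1/2}$. By Taylor's formula,
\begin{equation}\label{taylor}
|\AA_tf(x)-L_tf(x)|\le Cp^{1/2}\big(\sup|f'|+\sup|f''|\big).
\end{equation}

Each jump raises the square of a flow's rate by at most a constant. The number of jumps of a flow is therefore dominated by a linear birth process. Hence there is no explosion, and all moments are locally bounded in time. In particular, almost every path of $b$ is piecewise constant, and is admissible with $\kappa_0=\min_k\de_k$ and $\kappa_1=0$.

\begin{lemma}\label{L:mom}
For every flow, every initial state and every $t\ge1$, we have $E[X(t)^6]\le C$.
\end{lemma}

\pf Since $x^-\le x$, $(x^-)^6\le r_k^6x^6+\ell_k^6$ and $b_k\ge\de_k$,
\[
\AA_t(\iota^6)(x)\le6a_k(x+C)^5-\de_k(1-r_k^6)x^7+Cx\le C-cx^7.
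\]
By Jensen's inequality, $y(t)=E[X(t)^6]$ satisfies $y'\le C-cy^{7/6}$. This implies $y(t)\le C(1+t^{-6})$, whatever the value of $y(0)$. \qed

For $t\ge1$, define the signed measure
\[
\MM_t=\mu_t-\mu_1-\int_1^t\mu_s\AA_s\,ds.
\]
It has compact support and total mass zero. For any such measure $\MM$, put
\[
\|\MM\|_*^2=\int_0^\infty(1+z)^4\,\MM((z,\infty))^2\,dz.
\]
Since $\MM(f)=\int_0^\infty f'(z)\MM((z,\infty))\,dz$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{dual}
|\MM(f)|\le\|\MM\|_*\,\sup_{z\ge0}\frac{|f'(z)|}{1+z}.
\end{equation}

\begin{lemma}\label{L:mart}
If $1\le s\le t$, then $E\|\MM_t-\MM_s\|_*^2\le C(t-s)/N$.
\end{lemma}

\pf For each $z$, the process $\MM_t((z,\infty))$ is a martingale. It jumps by $\pm1/N_k$ when a class $k$ flow crosses the level $z$. A flow at $x$ does so at rate at most
\[
\si_z(x)=p^{-1}x\,1_{\{x\le z<x^+\}}+\bar b\,x\,1_{\{z<x\}}.
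\]
The second moment of the increment over $[s,t]$ is therefore at most $N_k^{-1}E\int_s^t\mu_v(\si_z)\,dv$. Since $p^{-1}x(x^+-x)=a_k$, we have $\int_0^\infty(1+z)^4\si_z(x)\,dz\le C(1+x^6)$. The result follows from Lemma \ref{L:mom}. \qed

Let $P^k_{s,t}$ be the evolution built from the realized path of $b_k$, and let $\nu_k(t)=\eta_kP^k_{1,t}$ for $t\ge1$. This is a random measure.

\begin{lemma}\label{L:compare}
For all $t\ge1$,
\[
E\big[d(\mu_k^N(t),\nu_k(t))^2\big]\le C\big(e^{-2\ga_0t}+N^{-1}+p\big).
\]
\end{lemma}

\pf Fix $t\ge1$ and $F\in\FF$, and let $f_s=P^k_{s,t}F$. This function depends on $b$ at times later than $s$, so it cannot be used as the integrand of a stochastic integral. We integrate by parts instead, as is done for random evolution families in \cite{PV}. The measure
\[
\mu_s+\MM_t-\MM_s=\mu_1+\MM_t+\int_1^s\mu_v\AA_v\,dv
\]
is an absolutely continuous function of $s$, and it equals $\mu_t$ at $s=t$. Apply it to $f_s$, differentiate in $s$, and integrate over $[1,t]$. Since $\nu_k(t)(F)=\eta_k(f_1)$, we obtain the pathwise identity
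\begin{align*}
\mu_t(F)-\nu_k(t)(F)&=(\mu_1-\eta_k)(f_1)+\MM_t(f_1)\\
&\quad+\int_1^t\mu_s(\AA_sf_s-L_sf_s)\,ds-\int_1^t(\MM_t-\MM_s)(L_sf_s)\,ds.
\end{align*}
By \eqref{grad}, $|f_s'|+|f_s''|\le Ce^{-\ga_0(t-s)}$, with deterministic constants. It follows that $|(L_sf_s)'(z)|\le C(1+z)e^{-\ga_0(t-s)}$. Using \eqref{taylor} and \eqref{dual}, and taking the supremum over $F$, we get
\[
d(\mu_t,\nu_k(t))\le Ce^{-\ga_0t}\big(\WW(\mu_1,\eta_k)+\|\MM_t\|_*\big)+Cp^{1/2}+C\int_1^te^{-\ga_0(t-s)}\|\MM_t-\MM_s\|_*\,ds.
\]
By Lemma \ref{L:mom}, $E[\WW(\mu_1,\eta_k)^2]\le C$. Lemma \ref{L:mart} and Minkowski's inequality now give the result. \qed

\noindent{\bf Proof of Theorem \ref{T:packet}.} For $t\ge1$, let $\bar m_k(t)$ be the mean of $\nu_k(t)$, and let $\Delta(t)=b(t)-\la(\bar m(t))$. By \eqref{delay},
\[
|\Delta(t)|\le C\sum_ld(\mu_l^N(t),\nu_l(t))+C\sum_{j,k,l}|M_l(t)-M_l(t-\tau_{jkl})|.
\]
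If $t\ge2$ and $t-\tau\le s\le t$, then, for each class,
\[
M_k(t)-M_k(s)=(\MM_t-\MM_s)(\iota)+\int_s^t\mu_v(\AA_v\iota)\,dv,
\]
and $|\AA_v\iota(x)|\le C(1+x^2)$. By Lemmas \ref{L:mom} and \ref{L:mart}, this increment has second moment at most $C(\tau/N+\tau^2)$. For $t\in[1,2]$, we simply use $|\Delta(t)|\le C$. Together with Lemma \ref{L:compare}, these bounds show that for all $t\ge1$,
\[
E|\Delta(t)|^2\le C\big(e^{-2\ga_0t}+N^{-1}+p+\tau^2\big).
\]
Apply Lemma \ref{L:loop} to each realization of $b$, with the time origin moved to $1$, and take expectations. Since $\ga\le\ga_0/2$,
\[
\sum_kE\big[d(\nu_k(T),\eta_k)^2\big]\le C\int_1^Te^{-2\ga(T-t)}E|\Delta(t)|^2\,dt\le C\big(e^{-2\ga T}+N^{-1}+p+\tau^2\big).
\]
Combining this with Lemma \ref{L:compare} proves the theorem. \qed

\section{Stationary Distributions}

In this section, we prove Theorem \ref{T:stat}. We have $\tau=0$, so the vector of the $N$ rates is a time homogeneous Markov jump process. As in Section 6 of \cite{OS}, the minimum window is what gives uniqueness.

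\begin{lemma}\label{L:stat}
If all $\de_k$ are positive, then this process has a unique stationary distribution.
\end{lemma}

\pf The jump rates and the jump maps are continuous and there is no explosion, so the transition semigroup preserves bounded continuous functions. By Lemma \ref{L:mom}, the laws at times $t\ge1$ are tight. The Krylov--Bogoliubov theorem then yields a stationary distribution.

Let $o$ be the state in which every window equals $\ell$. Every state leads to $o$ by finitely many losses, and losses occur at a positive rate. So, from every state, the process is at $o$ at time $1$ with positive probability. Hence every stationary distribution charges $o$. If there were two of them, then the positive and negative parts of their difference, after normalization, would be mutually singular stationary distributions. This is impossible, since both would charge $o$. \qed

\noindent{\bf Proof of Theorem \ref{T:stat}.} The bound in Theorem \ref{T:packet} is uniform in the initial state. Integrate it against the stationary distribution and let $t\to\infty$. This gives
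\[
\sum_kE\big[d(\mu_k^N,\eta_k)^2\big]\le C(N^{-1}+p).
\]
By Lemma \ref{L:W}, $\WW(\mu_k^N,\eta_k)\to0$ in probability as $N\to\infty$ and $p\to0$.

By uniqueness, the stationary distribution is invariant under permutations of the flows within each class. Let $X_1,\dots,X_n$ be the stationary rates of distinct flows, of classes $k_1,\dots,k_n$, and let $g_1,\dots,g_n$ be bounded Lipschitz functions. Comparing sampling with and without replacement gives
\[
E\prod_{i=1}^ng_i(X_i)=E\prod_{i=1}^n\mu_{k_i}^N(g_i)+O(N^{-1})\longrightarrow\prod_{i=1}^n\eta_{k_i}(g_i).
\]
Hence $(X_1,\dots,X_n)$ converges in distribution to $\eta_{k_1}\otimes\dots\otimes\eta_{k_n}$. \qed

\begin{thebibliography}{99}

\bibitem{BMR} F. Baccelli, D. R. McDonald and J. Reynier. A mean-field model for multiple TCP connections through a buffer implementing RED. \emph{Performance Evaluation} 49 (2002), 77--97.

\bibitem{BE} D. Bakry and M. \'Emery. Diffusions hypercontractives. \emph{S\'eminaire de Probabilit\'es XIX}, Lecture Notes in Math. 1123, Springer, 1985, 177--206.

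\bibitem{BCGMZ} J.-B. Bardet, A. Christen, A. Guillin, F. Malrieu and P.-A. Zitt. Total variation estimates for the TCP process. \emph{Electron. J. Probab.} 18 (2013). arXiv:1112.6298.

\bibitem{BL} M. Bena\"im and J.-Y. Le Boudec. On mean field convergence and stationary regime. arXiv:1111.5710.

\bibitem{CMP} D. Chafa\"i, F. Malrieu and K. Paroux. On the long time behavior of the TCP window size process. \emph{Stochastic Process. Appl.} 120 (2010), 1518--1534.

\bibitem{DV} C. A. Desoer and M. Vidyasagar. \emph{Feedback Systems: Input-Output Properties}. Academic Press, 1975.

\bibitem{DGR} V. Dumas, F. Guillemin and P. Robert. A Markovian analysis of additive-increase multiplicative-decrease algorithms. \emph{Adv. in Appl. Probab.} 34 (2002), 85--111.

\bibitem{GR} C. Graham and P. Robert. Interacting multi-class transmissions in large stochastic networks. \emph{Ann. Appl. Probab.} 19 (2009), 2334--2361.

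\bibitem{GRV} C. Graham, P. Robert and M. Verloop. Stability properties of networks with interacting TCP flows. \emph{Network Control and Optimization (NET-COOP 2009)}, Springer, 2009. arXiv:0906.2615.

\bibitem{KMT} F. P. Kelly, A. K. Maulloo and D. K. H. Tan. Rate control for communication networks: shadow prices, proportional fairness and stability. \emph{J. Oper. Res. Soc.} 49 (1998), 237--252.

\bibitem{MR} D. R. McDonald and J. Reynier. Mean field convergence of a model of multiple TCP connections through a buffer implementing RED. \emph{Ann. Appl. Probab.} 16 (2006), 244--294.

\bibitem{M1} P. Monmarch\'e. On $\mathcal H^1$ and entropic convergence for contractive PDMP. \emph{Electron. J. Probab.} 20 (2015). arXiv:1404.4220.

\bibitem{M2} P. Monmarch\'e. Elementary coupling approach for non-linear perturbation of Markov processes with mean-field jump mechanisms and related problems. arXiv:1809.10953.

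\bibitem{OKM} T. J. Ott, J. H. B. Kemperman and M. Mathis. The stationary behavior of ideal TCP congestion avoidance. Manuscript, 1996.

\bibitem{OS} T. J. Ott and J. Swanson. Asymptotic behavior of a generalized TCP congestion avoidance algorithm. \emph{J. Appl. Probab.} 44 (2007), 618--635. arXiv:math/0608476.

\bibitem{PSR} B. Perthame, D. Salort and C. Rieutord. Strongly nonlinear age structured equation, time-elapsed model and large delays. arXiv:2503.09157.

\bibitem{PV} M. Pronk and M. Veraar. A new approach to stochastic evolution equations with adapted drift. \emph{J. Differential Equations} 256 (2014), 3634--3683.

\bibitem{WA} J. T. Wen and M. Arcak. A unifying passivity framework for network flow control. \emph{IEEE Trans. Automat. Control} 49 (2004), 162--174.

\bibitem{W} F. Wirth, S. Stuedli, J. Y. Yu, M. Corless and R. Shorten. Nonhomogeneous place-dependent Markov chains, unsynchronised AIMD, and network utility maximization. arXiv:1404.5064.

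\end{thebibliography}

\end{document}
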